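\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\thetheorem}{\thesubsection.\Alph{theorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\tf}{{\widetilde f}}
\newcommand{\tom}{{\widetilde\omega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ds}{\partial_s}
\newcommand{\dt}{\partial_t}

\begin{document}

\title{Growth of symplectic maps:\\ a short proof from first principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Polterovich estimates from below the differentials of the
iterates of a symplectic diffeomorphism by the symplectic filling function
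of the manifold. We give a short self-contained proof. It uses neither Floer
homology, nor Gromov's compactness theorem, nor the theory of the flux.
Their place is taken by one $L^2$ estimate and by the fact that a compact
$1$-manifold has an even number of boundary points.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The growth theorem}

Let $(M,\omega)$ be a closed connected symplectic manifold with a Riemannian
metric. The {\it growth sequence} of a diffeomorphism $f$ of $M$ is
$$\Gamma_n(f)=\max_{x\in M}\ \max\big(|d_xf^n|,\,|d_xf^{-n}|\big)\ \ge\ 1 .$$
We assume throughout that the lift $\tom$ of $\omega$ to the universal cover
$\tM$ is exact. This is the case when $\pi_2(M)=0$. Let $B(r)\subset\tM$ be
the ball of radius $r$ about a base point $x_*$, and set
$$u(r)=\inf_{d\lambda=\tom}\ \sup_{B(r)}|\lambda| .$$
The {\it symplectic filling function} $v$ is the inverse of the increasing
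function $r\mapsto ru(r)$. It grows like $\sqrt n$ for the standard torus,
and like $n$ for a surface of higher genus \cite[1.2]{P}.

Suppose that $f$ is symplectic. A fixed point $x$ of $f$ is {\it of
contractible type} if $f$ is the end point of a smooth symplectic isotopy
$\{f_t\}_{t\in[0,1]}$, $f_0=\id$, for which the loop $t\mapsto f_tx$ is
contractible. For $\pi_2(M)=0$, the following is the main result of \cite{P}.

\begin{theorem}[{\cite[1.4.A]{P}}]\label{growth}
If a symplectic diffeomorphism $f\ne\id$ of $M$ has a fixed point of
contractible type, then there is $\kappa>0$ such that
$\Gamma_n(f)\ge\kappa\,v(n)$ for all $n\ge1$.
\end{theorem}

\noindent It is deduced in 2.2 from the next theorem, whose proof occupies
\S 3 and \S 4.

\subsection{Fixed points and their actions}

Take any symplectic isotopy $\{f_t\}$ from $\id$ to $f$. We reparametrize it
to be stationary near $t=0$ and $t=1$, so that its vector field $X_t$ is
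smooth and $1$-periodic in $t$. The lift of $X_t$ to $\tM$, denoted by the
same letter, generates an isotopy $\{\tf_t\}$ which commutes with deck
transformations. Put $\tf=\tf_1$. Since $\tM$ is simply connected, there are
unique functions $F_t:\tM\to\RR$ with $dF_t=\tom(X_t,\cdot)$ and
$F_t(x_*)=0$. Choose a primitive $\lambda$ of $\tom$. The {\it action} of a
path $\zeta:[0,1]\to\tM$ is
$$\cA(\zeta)=\int_\zeta\lambda+\int_0^1F_t(\zeta(t))\,dt .$$
For a loop it does not depend on $\lambda$. If $\tf x=x$, we write $a(x)$ for
the action of the closed orbit $t\mapsto\tf_tx$.

\begin{theorem}\label{two}
If $f\neq\id$ and $\tf$ has a fixed point, then $\tf$ has fixed points $x,y$
with $a(x)<a(y)$.
\end{theorem}

\subsection{Comparison with earlier proofs}

All the difficulty lies in Theorem \ref{two}, which is essentially
\cite[2.1.C]{P}. There it is reduced to the Hamiltonian case by Banyaga's
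theorem on the flux, and that case is quoted from Schwarz \cite{Sch}, who
uses Floer homology. Gal and K\c edra \cite{GK} streamlined the soft part of
\cite{P} for the related distortion theorem, again quoting Schwarz. For
surfaces there is a topological approach \cite{W}.

The closest earlier arguments are the textbook proof of Schwarz's result
\cite[Theorem 9.1.6]{MS} and the study of bounded Floer trajectories in
\cite[6.4]{HZ}, from which Abbondandolo, Haug and Schlenk \cite{AHS} build an
action selector without Floer homology. These rest on Gromov compactness and
the Fredholm theory of holomorphic curves. We keep their geometric idea,
which goes back to Gromov \cite{G} and Hofer \cite{H}: solve a perturbed
Cauchy--Riemann equation on the sphere, and stretch the sphere into a
cylinder. In particular the statement of Proposition \ref{exist} is
Gromov's. Our contribution is to carry out this idea without the theory that
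usually supports it.

\begin{itemize}
\item Compactness is proved directly (3.1). As $\tom$ is exact, a short loop
bounds little energy, and an integration by parts does the rest. There is no
bubbling, no removal of singularities, no $L^p$ elliptic theory and no
bootstrapping. We borrow the Courant--Lebesgue lemma and the small energy
estimate for harmonic maps \cite{SU,St}. Other ways around bubbling appear in
\cite{Fa}.
\item Existence (3.2) is Smale's parity argument \cite{Sm}, run in finite
dimensions. The almost complex structure is arbitrary, and no Gromov--Witten
invariant or index theorem is needed.
\item The energy is estimated for the given isotopy, Hamiltonian or not
(4.2). So we need no deformation to a Hamiltonian path, and no fact about
the groups of symplectic or Hamiltonian diffeomorphisms.
\end{itemize}

Besides Sard's theorem, the implicit function theorem and basic properties of
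Fredholm operators, we use only the following textbook facts. Here $H^k$ is
the Sobolev space of functions with $k$ derivatives in $L^2$.
\begin{itemize}
\item[(S1)] On a compact surface, possibly with boundary, $H^2$ embeds
compactly in $C^0$ and in $W^{1,4}$. It is a Banach algebra on which smooth
functions act smoothly by composition, and $H^1$ is a Banach module over it.
Restriction to a smooth curve is continuous from $H^2$ to $H^1$.
\item[(S2)] $\|\phi\|_2\le\|\nabla\phi\|_1$ for compactly supported
$\phi\in W^{1,1}(\RR^2)$.
\item[(S3)] On the Riemann sphere, $\bar\partial$ maps the $H^2$ functions
onto the $(0,1)$-forms of class $H^1$, and its kernel consists of the
constants.
\end{itemize}

\section{From action to growth}

\subsection{Variation of the action}

For a map $w:[s_0,s_1]\times[0,1]\to\tM$, Stokes' formula and the definition
of $F_t$ give
\begin{multline}\label{var}
\cA(w(s_1,\cdot))-\cA(w(s_0,\cdot))\\
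=\iint\tom(\ds w,\dt w-X_t)\,ds\,dt
+\int_{w(\cdot,1)}\lambda-\int_{w(\cdot,0)}\lambda .
\end{multline}
By (S1) and approximation, Stokes' formula and \eqref{var} remain valid for
maps of class $H^2$.

\subsection{Proof of Theorem \ref{growth}}

We follow the idea of \cite[3.2--3.3]{P}. Choose the isotopy as in the
definition of contractible type. Then $\tf$ has a fixed point, and Theorem
\ref{two} provides fixed points $x,y$ with $c=a(y)-a(x)>0$. Let $\gamma$ be a
smooth path from $x$ to $y$, of length $b$. Formula \eqref{var} for
$w(s,t)=\tf_t\gamma(s)$ says that
$\int_{\tf\gamma}\lambda-\int_\gamma\lambda=c$. The same holds with $\gamma$
replaced by $\tf^{\,j}\gamma$. Summing over $0\le j<n$, we get
$$\int_{\tf^{\,n}\gamma}\lambda-\int_\gamma\lambda=nc$$
for every primitive $\lambda$. Both paths start at $x$ and have length at
most $b\Gamma_n(f)$. Hence they lie in $B(r)$, where
$$r=K\Gamma_n(f),\qquad
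K=\max\big(\mathrm{dist}(x_*,x)+b+1,\ 2b/c\big).$$
Taking the infimum over $\lambda$ gives
$nc\le2b\,\Gamma_n(f)\,u(r)\le c\,ru(r)$. Thus $n\le ru(r)$, that is,
$v(n)\le K\Gamma_n(f)$. \qed

\section{The Cauchy--Riemann equation}

Fix an $\omega$-compatible almost complex structure $J$. From now on we use
the metric $\omega(\cdot,J\cdot)$. To define Sobolev spaces of maps, embed
$M$ smoothly in some $\RR^N$. We regard $J$ as a matrix-valued function on
$M$, equal to zero on normal vectors.

Let $Y(z,\cdot)$ be a vector field on $M$ depending smoothly on $z=s+it$. We
consider the equation
\begin{equation}\label{cr}
\ds w+J(w)\dt w=\tau\,Y(z,w),\qquad \tau\in[0,1].
\end{equation}
Taking the squared norm of both sides, we find
\begin{equation}\label{en}
|dw|^2=2\,\omega(\ds w,\dt w)+\tau^2|Y|^2 .
\end{equation}

\subsection{Compactness}

\begin{lemma}\label{compact}
Let $\Omega\subset\CC$ be open, and let $w_k\in H^2_{\rm loc}(\Omega,M)$ solve
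\eqref{cr} with parameters $\tau_k$. Suppose that
$\int_\Omega|dw_k|^2\le E$ for all $k$. Then a subsequence of $(\tau_k,w_k)$
converges in $[0,1]\times H^2_{\rm loc}$ to a solution.
\end{lemma}

\begin{proof}
Fix a point of $\Omega$ and let $D_r$ be the disc of small radius $r$ around
it. We omit the index $k$. The constants $C$ below depend neither on $k$ nor
on $\epsilon$.

\medskip\noindent{\bf Step 1: small discs have small energy.}
Let $\ell(r)$ be the length of the loop $w|_{\partial D_r}$. By the
Cauchy--Schwarz inequality, $\ell(r)^2\le2\pi r\int_{\partial D_r}|dw|^2$.
Thus for small $\epsilon>0$ we have
$\int_{\epsilon^2}^{\epsilon}\ell(r)^2\,dr/r\le2\pi E$, and some
$r\in[\epsilon^2,\epsilon]$ satisfies
$$\ell(r)^2\le2\pi E/|\log\epsilon| .$$
Lift $w|_{D_r}$ to $\tM$. The boundary loop lies in a geodesic ball of radius
$\ell(r)$. On such a small ball the radial primitive of $\tom$ has norm at
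most $C\ell(r)$, and it differs from $\lambda$ by an exact form. Therefore
$$\int_{D_r}w^*\omega=\int_{\partial D_r}w^*\lambda\le C\ell(r)^2 .$$
Together with \eqref{en} this gives
\begin{equation}\label{small}
\int_{D_{\epsilon^2}}|dw|^2\le C\epsilon^2+C/|\log\epsilon| .
\end{equation}

\medskip\noindent{\bf Step 2: an $H^2$ bound.}
In the rest of the proof we use the norm of $\RR^N$, which is equivalent to
the previous one. Equation \eqref{cr} can be written both as
$\ds w=-J\dt w+\tau Y$ and as $\dt w=J\ds w-\tau JY$. Differentiate the first
form in $s$ and the second in $t$, and add. The mixed derivatives cancel,
leaving
\begin{equation}\label{lap}
\Delta w=\dt(J(w))\,\ds w-\ds(J(w))\,\dt w
+\tau\,\ds(Y)-\tau\,\dt(JY),
\end{equation}
where $Y$ and $JY$ are evaluated at $(z,w(z))$. In particular
$|\Delta w|\le C(1+|dw|^2)$.

Let $\chi$ be a cut-off function supported in $D_{\epsilon^2}$ and equal to
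$1$ near the centre. Integration by parts gives
$\|\nabla^2(\chi w)\|_2=\|\Delta(\chi w)\|_2$. The terms containing
derivatives of $\chi$ are bounded in terms of $\chi$ and $E$. Using (S2) in
the second line, we obtain
\begin{align*}
\|\chi\nabla^2w\|_2&\le C\,\big\|\chi|dw|^2\big\|_2+C_\chi\\
&\le C\,\big\|\nabla(\chi|dw|^2)\big\|_1+C_\chi\\
&\le 2C\,\|dw\|_{L^2(D_{\epsilon^2})}\,\|\chi\nabla^2w\|_2+C'_\chi ,
\end{align*}
with $C_\chi,C'_\chi$ independent of $k$. By \eqref{small} we can choose
$\epsilon$ so that the coefficient of $\|\chi\nabla^2w\|_2$ on the right is
at most $1/2$ for all $k$. Hence $w_k$ is bounded in $H^2$ near the chosen
point, and so in $H^2_{\rm loc}(\Omega)$.

\medskip\noindent{\bf Step 3: convergence.}
By (S1), pass to a subsequence along which $\tau_k$ converges and $w_k$
converges locally in $C^0$ and $W^{1,4}$. The right side of \eqref{lap} is a
polynomial of degree at most two in $dw$, with coefficients continuous in
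$(\tau,z,w)$. So $\Delta w_k$ converges in $L^2_{\rm loc}$. For every cut-off
function $\chi$ it follows that
$$\|\nabla^2(\chi(w_k-w_l))\|_2=\|\Delta(\chi(w_k-w_l))\|_2\to0
\quad\text{as } k,l\to\infty .$$
Thus $w_k$ converges in $H^2_{\rm loc}$, and the limit solves \eqref{cr}.
\end{proof}

\subsection{Existence}

Consider the cylinder $Z=\CC/i\ZZ$ with coordinate $z=s+it$. Adding the two
points $s=\pm\infty$ turns it into the Riemann sphere $S^2$. Every $H^2$ map
$w:S^2\to M$ lifts to $\tM$, and so
\begin{equation}\label{zero}
\int_{S^2}w^*\omega=0 .
\end{equation}

\begin{proposition}\label{exist}
Suppose that $Y(z,\cdot)$ is defined for $z\in Z$ and vanishes for large
$|s|$. Then for every $p\in M$ there is $w\in H^2(S^2,M)$ with $w(0)=p$ which
solves \eqref{cr} on $Z$ with $\tau=1$.
\end{proposition}

\begin{proof}
Let $\cB$ be the Hilbert manifold of null-homotopic maps $w\in H^2(S^2,M)$
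with $w(0)=p$. Let $\cE_w$ be the space of complex antilinear $1$-forms of
class $H^1$ on $S^2$ with values in $w^*TM$. It is the image of a pointwise
projection $\Pi_w$ in the space of all $\RR^N$-valued $1$-forms of class
$H^1$. By (S1), $\Pi_w$ depends smoothly on $w$. So $\cE$ is a smooth Hilbert
bundle over $\cB$, and every vector $\eta$ of a fibre extends to a smooth
section $w\mapsto\Pi_w\eta$.

Let $\nu(z,x):T_zS^2\to T_xM$ be the antilinear map which sends $\ds$ to
$Y(z,x)$ for $z\in Z$, and vanishes at $s=\pm\infty$. We look for a zero of
the section $S_1$, where
$$S_\tau(w)=dw+J\circ dw\circ i-\tau\,\nu(z,w)\in\cE_w .$$
Put $Q=\{(\tau,w)\in[0,1]\times\cB: S_\tau(w)=0\}$.

\medskip\noindent{\bf Step 1: $Q$ is compact.}
On $Q$, formulas \eqref{en} and \eqref{zero} give
$\int|dw|^2=\tau^2\int_Z|Y|^2$, which is bounded. The left side is
conformally invariant, and in any holomorphic chart of $S^2$ the equation
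$S_\tau(w)=0$ has the form \eqref{cr}. So Lemma \ref{compact} applies. The
same identity shows that the only point of $Q$ with $\tau=0$ is $(0,p)$,
where $p$ denotes the constant map.

\medskip\noindent{\bf Step 2: the linearization.}
Let $(\tau,w)\in Q$. Since $w$ is null-homotopic, $w^*TM$ has a continuous
complex frame. Smoothing it in $\RR^N$ and projecting to $w^*TM$ gives a
frame of class $H^2$. In this frame the linearization of $S_\tau$ at $w$ is
$$\xi\mapsto2\bar\partial\xi+A\xi,\qquad
\xi\in H^2(S^2,\CC^m),\quad\xi(0)=0,$$
where $2m=\dim M$ and $A$ is a real linear coefficient of class $H^1$. The
first term is an isomorphism by (S3). Multiplication by $A$ is compact from
$H^2$ to $H^1$: this is clear for smooth $A$, and follows in general by
approximation and (S1). Thus the linearization is Fredholm of index zero. At
$(0,p)$, in a constant frame, $A=0$ and the linearization is invertible.

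\medskip\noindent{\bf Step 3: parity.}
Assume that $Q$ has no point with $\tau=1$. As $Q$ is compact and
surjectivity is an open condition, there are smooth sections
$\sigma_1,\dots,\sigma_k$ of $\cE$ which span the cokernel of the
linearization at every point of $Q$. Put
$$W=\Big\{(\tau,w,y)\in[0,1)\times\cB\times\RR^k:\
S_\tau(w)=\sum y_j\sigma_j(w)\Big\}.$$
By the implicit function theorem, near $Q\times\{0\}$ the set $W$ is a smooth
manifold of dimension $k+1$ with boundary $\{\tau=0\}$. Moreover, $y$ is a
coordinate system on this boundary near $(0,p,0)$.

Let $V$ be a compact neighbourhood of $Q\times\{0\}$ in this manifold, and
let $V_y$ be the fibre of the projection $V\to\RR^k$ over $y$. Then
$V_0=Q\times\{0\}$. By compactness, for all small $y$ the fibre $V_y$ lies in
the interior of $V$ relative to $W$, and has exactly one point with $\tau=0$.
Sard's theorem lets us take for $y$ a regular value. Then $V_y$ is a compact
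$1$-manifold with exactly one boundary point, which is impossible.
\end{proof}

\section{Two fixed points with different actions}

\subsection{Proof of Theorem \ref{two}}

Let $T$ be a deck transformation. The form $T^*\lambda-\lambda$ is exact, and
each function $F_t\circ T-F_t$ is constant. Therefore
$\cA(T\zeta)-\cA(\zeta)$ has the same value for all loops $\zeta$ in $\tM$.
If this value is nonzero for some $T$, then $a(Tx)\neq a(x)$ for the given
fixed point $x$, and we are done. (This observation is from \cite[2.5]{P}.)
Otherwise, apply the next proposition to a point $p$ moved by $\tf$. \qed

\begin{proposition}\label{main}
Assume that the action of loops is invariant under deck transformations. Then
for every $p\in\tM$ the map $\tf$ has fixed points $x_-,x_+$ with
$a(x_-)\le a(x_+)$, and the inequality is strict unless $\tf p=p$.
\end{proposition}

\noindent The proof is given in 4.2 and 4.3.

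\subsection{A cylinder through a given point}

The action of the constant loop at $x$ is $\bar F(x)=\int_0^1F_t(x)\,dt$. By
assumption $\bar F$ descends to $M$, and so is bounded. Put
$L=\max_{t,x}|X_t(x)|=\max_{t,x}|d_xF_t|$. Comparing $\zeta(t)$ with
$\zeta(0)$, we see that every loop $\zeta$ in $\tM$ satisfies
\begin{equation}\label{len}
\Big|\int_0^1F_t(\zeta(t))\,dt\Big|\le\max|\bar F|+L\cdot\mathrm{length}(\zeta).
\end{equation}

For $R>0$ take a smooth function $\beta=\beta_R:\RR\to[0,1]$ which equals $1$
on $[-R,R]$, vanishes outside $[-R-1,R+1]$, and has $|\beta'|\le2$. Apply
Proposition \ref{exist} with $Y=\beta(s)JX_t$, and lift the solution. We get
$w=w_R:S^2\to\tM$ with $w(0)=p$ and
\begin{equation}\label{floer}
\dt w-\beta(s)X_t(w)=J\ds w .
\end{equation}
Set
$$e(s)=\|\ds w(s,\cdot)\|_{L^2[0,1]},\qquad
h(s)=\int_0^1F_t(w(s,t))\,dt .$$
By \eqref{floer}, the loop $w(s,\cdot)$ has length at most $L+e(s)$. So
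\eqref{len} gives $|h|\le C(1+e)$, with $C$ independent of $R$. Again by
\eqref{floer},
$$|\ds w|^2=\tom(\ds w,J\ds w)=\tom(\ds w,\dt w)+\beta\,dF_t(\ds w).$$
Integrate over $Z$ and use \eqref{zero}. The finite number $E=\int e^2\,ds$
satisfies
$$E=\int\beta h'\,ds=-\int\beta'h\,ds
\le C\|\beta'\|_1+C\|\beta'\|_2\sqrt E\le4C+3C\sqrt E .$$
Hence $E$ is bounded independently of $R$.

Since $|\dt w|\le|\ds w|+L$, the integrals of $|dw_R|^2$ over each compact
part of $Z$ are bounded as well. On such a part $\beta_R=1$ for large $R$.
By Lemma \ref{compact} and a diagonal argument, the projections of $w_R$ to
$M$ converge in $H^2_{\rm loc}(Z)$ along some sequence $R\to\infty$. As
$w_R(0)=p$, the lifts converge too. The limit is a map $w:Z\to\tM$ with
\begin{equation}\label{cyl}
\dt w-X_t(w)=J\ds w,\qquad w(0)=p,\qquad\int_Z|\ds w|^2<\infty .
\end{equation}

\subsection{The ends of the cylinder}

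Let $e(s)$ now refer to the map \eqref{cyl}. Since $e^2$ is integrable, there
is a sequence $s_k\to+\infty$ with $e(s_k)\to0$. Move the loops
$w(s_k,\cdot)$ by deck transformations to loops $\zeta_k$ which start in a
fixed compact set. This does not change their actions, and
$$\|\dot\zeta_k-X_t(\zeta_k)\|_2=e(s_k)\to0 .$$
In particular $\|\dot\zeta_k\|_2$ is bounded, so by the Arzel\`a--Ascoli
theorem a subsequence of $\zeta_k$ converges uniformly. The last display then
shows that it converges in $H^1$, and that the limit is a closed orbit of
$X_t$. This orbit starts at a fixed point $x_+$ of $\tf$, and
$\cA(w(s_k,\cdot))\to a(x_+)$ along the subsequence. In the same way we find
$s_k'\to-\infty$ and a fixed point $x_-$ with
$\cA(w(s'_k,\cdot))\to a(x_-)$.

Apply \eqref{var} on $[s'_k,s_k]\times[0,1]$. Its last two terms cancel,
because $w(\cdot,0)=w(\cdot,1)$. In the limit, \eqref{cyl} gives
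$$a(x_+)-a(x_-)=\int_Z|\ds w|^2\ \ge\ 0 .$$
If equality holds, then $w$ does not depend on $s$. By \eqref{cyl} it is then
a closed orbit of $X_t$ starting at $p$, and so $\tf p=p$. This proves
Proposition \ref{main}, and with it Theorems \ref{two} and \ref{growth}. \qed

\subsection{A remark on Hamiltonian maps}

For a Hamiltonian isotopy each $F_t$ descends to $M$, so the assumption of
Proposition \ref{main} holds automatically. The proposition then produces a
fixed point of contractible type. Thus the bound
$\Gamma_n(f)\ge\kappa\,v(n)$ holds for every Hamiltonian diffeomorphism
$f\ne\id$, without the appeal to Floer's fixed point theorem made in
\cite[1.3.A]{P}.

\end{document}
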